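\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{typearea}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal Wegner estimate for Landau-breather Hamiltonians]{Optimal Wegner estimate for Landau-breather Hamiltonians at arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Landau Hamiltonians with a random breather potential we prove a Wegner estimate which is linear in the volume and in the length of the energy interval.
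It holds at every disorder strength and for every monotone, bounded, compactly supported single-site potential, including characteristic functions of star-shaped sets.
Hence the integrated density of states is locally Lipschitz continuous.
The proof works in all dimensions, with or without magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

A Wegner estimate controls how many eigenvalues a random Schr\"odinger operator on a cube of side length $L$ has, on average, in an energy interval $I$.
Proofs of localization by multi-scale analysis need only a fairly weak bound of this kind.
A bound proportional to $|I|$ times the volume is called optimal.
It shows that the integrated density of states (IDS) is locally Lipschitz continuous, so that the density of states exists as a locally bounded function.
\par
Our main result, Theorem~\ref{thm:Wegner}, is an optimal Wegner estimate for
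\begin{equation}\label{eq:model}
 H^\omega = (-i\nabla - A)^2 + V_0 + \lambda V_\omega,
 \qquad
 V_\omega(x) = \sum_{j\in\ZZ^d} u_{\omega_j}(x-j),
 \qquad
 u_t(x) = u(x/t),
\end{equation}
where the $\omega_j$ are independent and range over a compact subinterval of $(0,\infty)$.
The Landau-breather Hamiltonian is the case $d=2$, $A=(B/2)(x_2,-x_1)$, $V_0=0$.
For this operator T\"aufer and Veseli\'c \cite{TV16} obtained the bound $C_\theta|I|^\theta L^2$ for all $\theta<1$, provided that $\lambda$ is small and that
\begin{equation}\label{eq:TV}
 \partial_t u_t \geq C_u\, \chi_{B(x_0(t),r)}
 \quad\text{for some } C_u,r>0 .
\end{equation}
We reach $\theta=1$, allow every $\lambda>0$, and replace \eqref{eq:TV} by the sole requirement that $u_t$ is non-decreasing in $t$.
This admits the \emph{standard} breather potential, where $u$ is the characteristic function of a ball or a cube.
To our knowledge the result is new even for $A=0$.
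\par
Two difficulties stand in the way.
The first is that known arguments for non-linear models end with a deterministic bound on the spectral shift function of a single-site perturbation, cf.~\cite{CHN01,HKNSV06}.
This function can be unbounded, and it does diverge at the Landau levels \cite{RW02}, so these arguments lose at least a logarithm.
However, the spectral shift does not depend on the path joining two potentials.
We therefore consider mixed ensembles, in which some blocks of sites follow the breather path and the others follow the straight line with the same endpoints.
Spectral averaging along the straight line yields an inequality for the largest local density of states among all these ensembles, and this inequality can be solved.
The argument is local, so an unbounded vector potential is removed by a change of gauge, and qualitative unique continuation suffices.
\par
The second difficulty is that without \eqref{eq:TV} the measure $\partial_t u_t$ may live on a hypersurface, where an eigenfunction can vanish.
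The eigenvalue then does not move to first order.
We show that at a fixed energy this can happen at nine sites simultaneously only for a very small set of parameters.
The reason is that differences of such parameters approximately solve a cubic equation, see Theorem~\ref{thm:abstract}.
\par
We now describe related work.
Breather potentials go back to \cite{CHM96}.
The Wegner estimate of \cite{CHN01} requires an unbounded $u$, see the appendix of \cite{NTTV18}.
For $A=0$ and the standard breather potential, the best bound we know is $C|I|^{1/\kappa}\lvert\ln|I|\rvert^d L^d$ with an energy dependent $\kappa$.
It is due to Naki\'c, T\"aufer, Tautenhahn and Veseli\'c \cite{NTTV15,NTTV18}, who also treat other non-linear families and radii near zero.
For alloy-type potentials, which are linear in $\omega$, optimal Wegner estimates were proved in \cite{CH94,CHK07,Klein13}, and their connection with the averaged spectral shift function was studied in \cite{CHK07b}.
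Magnetic results subsequent to \cite{TV16} include \cite{TT18}, for bounded vector potentials, and the spectral inequalities \cite{PT23,OT26} for the unperturbed Landau operator, with applications to alloy-type models.
From the literature we borrow the idea of dominating cubes \cite{RMV13}, the Birman--Solomyak formula \cite{BS75}, and the combination of spectral averaging with a local reduction to finite rank \cite{CH94}.
Section~\ref{s:result} states the results, Section~\ref{s:ucp} provides the unique continuation principle, and Section~\ref{s:proof} contains Theorem~\ref{thm:abstract} and the proof of the Wegner estimate.

\section{Notation and main result}\label{s:result}

Let $d\in\NN$. We write $\Lambda_L(x)=x+(-L/2,L/2)^d$, $\Lambda_L=\Lambda_L(0)$, and $B(x,r)$ for open balls.
The norm of $L^2(G)$ is $\|\cdot\|_G$, inner products are linear in the second argument, and $\mathcal H^s$ is the $s$-dimensional Hausdorff measure.

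In \eqref{eq:model}, let $A\colon\RR^d\to\RR^d$ be globally Lipschitz continuous, which covers all constant magnetic fields, and let $V_0\in L^\infty(\RR^d)$ be real-valued.
The $\omega_j$ are independent and identically distributed, with a bounded density $\nu$ supported in $J=[\omega_-,\omega_+]\subset(0,\infty)$.
The hypotheses on $u\colon\RR^d\to[0,\infty)$ are:
\begin{enumerate}[(i)]
 \item $u$ is Borel measurable, bounded, supported in some ball $B(0,R)$, and $\int u>0$.
 \item For almost every direction $\theta\in S^{d-1}$, the function $r\mapsto u(r\theta)$ is non-increasing on $(0,\infty)$.
\end{enumerate}
The operator $H_L^\omega$ in $L^2(\Lambda_L)$ is defined by the quadratic form of \eqref{eq:model} on an \emph{admissible} form domain.
By this we mean a closed subspace of $H^1(\Lambda_L)$ which contains $H_0^1(\Lambda_L)$ and is invariant under multiplication by smooth $L\ZZ^d$-periodic functions.
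Dirichlet, Neumann, periodic and magnetic periodic boundary conditions are all admissible.

\begin{theorem}[Optimal Wegner estimate]\label{thm:Wegner}
Let $u$ satisfy (i) and (ii), and let $E_0\in\RR$ and $\lambda_1>0$ be arbitrary.
There is $C>0$ such that for all $\lambda\in(0,\lambda_1]$, all $L\geq L_0:=60+12R\omega_+$, all admissible form domains and all intervals $I\subset(-\infty,E_0]$,
\begin{equation}\label{eq:Wegner}
 \EE\bigl[\Tr\chi_I(H_L^\omega)\bigr]\leq \frac{C}{\lambda}\,|I|\,L^d .
\end{equation}
Moreover, we have the local estimate
\begin{equation}\label{eq:local}
 \sup_{x\in\RR^d}\EE\bigl[\Tr\bigl(\chi_{\Lambda_1(x)\cap\Lambda_L}\,\chi_I(H_L^\omega)\bigr)\bigr]\leq \frac{C}{\lambda}\,|I| .
\end{equation}
The constant $C$ depends only on $d$, $u$, $J$, $\|\nu\|_\infty$, $\|V_0\|_\infty$, $E_0$, $\lambda_1$ and the Lipschitz constant of $A$.
\end{theorem}

Suppose that $A$ is linear and $V_0$ is $\ZZ^d$-periodic, as for the Landau-breather Hamiltonian.
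Then $H^\omega$ is ergodic and has an IDS.
This is a non-random, non-decreasing function $N$ such that, with Dirichlet boundary conditions, almost surely
\[
 N(E)=\lim_{L\to\infty}L^{-d}\Tr\chi_{(-\infty,E]}(H_L^\omega)
\]
at all continuity points of $N$, see \cite{HLMW01,Veselic08}.
Applying Fatou's lemma at continuity points, \eqref{eq:Wegner} with $E_0+1$ in place of $E_0$, and the monotonicity of $N$, we obtain:

\begin{corollary}\label{cor:IDS}
In this situation, for all $E_0\in\RR$ and $\lambda_1>0$ there is $C>0$ such that
\[
 N(E)-N(E-\epsilon)\leq \frac{C}{\lambda}\,\epsilon
 \quad\text{for all } \lambda\in(0,\lambda_1],\ \epsilon>0,\ E\leq E_0 .
\]
\end{corollary}

In particular, the density of states is bounded near the Landau levels.

\begin{remark}\label{rem:u}
Hypothesis (ii) says that $u_t$ is non-decreasing in $t$.
The proof in \cite{TV16} integrates the derivative in \eqref{eq:TV} with respect to $t$, so we read \eqref{eq:TV} as an inequality for the distributional derivative.
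It then implies $\int u>0$ and, after changing $u$ on a null set, (ii).
Further examples are:
\begin{itemize}
 \item the characteristic function of any bounded Borel set of positive measure which is star-shaped with respect to the origin;
 \item any non-trivial bounded, compactly supported, radially symmetric, non-increasing function.
\end{itemize}
The supports of different sites may overlap, and $u$ need not be positive on an open set.
\par
The right hand side of \eqref{eq:Wegner} has the correct order in $|I|$, in $L$, and in $\lambda$ as $\lambda\to0$.
Indeed, on a torus with integer flux the lowest eigenvalue $B$ of the Landau Hamiltonian has multiplicity $BL^2/(2\pi)$.
If $0\leq V_\omega\leq v$, then $H_L^\omega$ has at least that many eigenvalues in $[B,B+\lambda v]$.
Cut this interval into any number of equal parts.
One of the parts $I$ satisfies $\EE[\Tr\chi_I(H_L^\omega)]\geq B(2\pi v\lambda)^{-1}|I|L^2$.
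\end{remark}

\section{Unique continuation principle}\label{s:ucp}

We first identify $\partial_tu_t$ as a measure.
For $\theta\in S^{d-1}$ and $0<s<\|u\|_\infty$ let $\varrho(\theta,s)$ be the Lebesgue measure of $\{r>0:u(r\theta)>s\}$.
By (ii), for almost every $\theta$ this set is an interval with endpoints $0$ and $\varrho(\theta,s)$.
Let $\sigma$ be the image of the measure $\varrho^d\drm\theta\drm s$ under the map $(\theta,s)\mapsto\varrho(\theta,s)\theta$.
The layer cake formula, polar coordinates and the substitution $r=\tau\varrho$ give
\begin{equation}\label{eq:sigma}
 \int u_tf\drm x
 =\iint\int_0^{t\varrho}f(r\theta)r^{d-1}\drm r\drm\theta\drm s
 =\int_0^t\tau^{d-1}\int f(\tau y)\,\sigma(\mathrm dy)\drm\tau
\end{equation}
for continuous $f$.
The measure $\sigma$ is supported in $\overline{B(0,R)}$, has total mass $d\int u>0$, and does not charge the origin.
Its image under the radial projection $p(y)=y/|y|$ is absolutely continuous with respect to surface measure.

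Let $G\subset\RR^d$ be open and $K>0$.
We call a complex-valued $\phi\in H^1_{\mathrm{loc}}(G)$ a \emph{$K$-solution} if $\Delta\phi=b\cdot\nabla\phi+c\phi$ with measurable complex coefficients satisfying $|b|,|c|\leq K$.
We use two classical facts.
\begin{itemize}
\item[(R)] Interior regularity, cf.~\cite[Chapters 8 and 9]{GT}: for $G'\Subset G$ and $2\leq q<\infty$, every $K$-solution obeys $\|\phi\|_{W^{2,q}(G')}\leq C(G,G',K,q)\|\phi\|_G$.
Hence a sequence of $K$-solutions which is bounded in $L^2(G)$ has a subsequence converging in $C^1_{\mathrm{loc}}(G)$.
The limit is a $K$-solution whose coefficients are weak-$*$ limits of the given ones.
\item[(U)] Strong unique continuation \cite[Theorem 17.2.6]{Hormander}: if $G$ is connected, $x\in G$, and a $K$-solution obeys $\|\phi\|_{B(x,r)}=O(r^n)$ as $r\to0$ for every $n$, then $\phi\equiv0$.
\end{itemize}
Results like the next lemma, and the blow-up method behind them, are well known \cite{CF85,HS89}.
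We include a proof because our solutions are complex-valued.

\begin{lemma}\label{lem:singular}
Let $\phi\not\equiv0$ be a $K$-solution on a connected open set.
Then the set $S(\phi)=\{\phi=0,\ \nabla\phi=0\}$ satisfies $\mathcal H^{d-1}(S(\phi))=0$.
\end{lemma}

\begin{proof}
For $d=1$ the set is empty, by uniqueness for ordinary differential equations. Let $d\geq2$.

Consider first a harmonic function $h\not\equiv0$ on a ball.
At $y\in S(h)$ it vanishes to a finite order $n\geq2$.
Thus the real or imaginary part $g$ of some derivative of $h$ of order $n-2$ has $\nabla g(y)=0$ and non-zero Hessian at $y$.
The Hessian has trace zero, hence rank at least two.
By the implicit function theorem, $S(h)$ lies in countably many manifolds of dimension $d-2$.
So the lemma holds for $h$.

Next we prove a doubling property at an arbitrary point $x$.
Put $F_\phi(r)=r^{-d}\|\phi\|^2_{B(x,r)}$ and $D(r)=F_\phi(r)/F_\phi(r/2)$.
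By (U), $F_\phi$ is positive and $D(2^{-j})$ does not tend to infinity.
Choose $\kappa$, not a power of $4$, with $D(2^{-j})\leq\kappa$ for infinitely many $j$.
We claim that $D(r)\leq\kappa$ implies $D(r/2)\leq\kappa$ for small $r$.
Otherwise there are $r_i\to0$ with $D(r_i)\leq\kappa<D(r_i/2)$.
By (R), a subsequence of $\phi(x+r_i\,\cdot)/F_\phi(r_i/2)^{1/2}$ converges locally uniformly to a harmonic function $h$ on $B(0,1)$.
With balls centered at $0$, it satisfies $F_h(1)\leq\kappa$, $F_h(1/2)=1$ and $F_h(1/4)\leq1/\kappa$.
Expansion in spherical harmonics gives $F_h(r)=\sum_{n\geq0}\gamma_nr^{2n}$ with $\gamma_n\geq0$.
This leads to the contradiction
\[
 2\geq\frac{F_h(1)}{\kappa}+\kappa F_h(1/4)
 =\sum_n\gamma_n4^{-n}\Bigl(\frac{4^n}{\kappa}+\frac{\kappa}{4^n}\Bigr)>2F_h(1/2)=2 .
\]
Therefore $D(2^{-j})\leq\kappa$ for all large $j$, and $F_\phi(2r)/F_\phi(r)$ stays bounded as $r\to0$.

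Now suppose that $\mathcal H^{d-1}(S(\phi))>0$.
By the density theorem for the Hausdorff content $\mathcal H^{d-1}_\infty$ \cite[2.10.19(2)]{Federer}, there are $x\in S(\phi)$ and $r_i\to0$ such that the sets $S_i=r_i^{-1}(S(\phi)-x)\cap\overline{B(0,1)}$ satisfy $\inf_i\mathcal H^{d-1}_\infty(S_i)>0$.
By doubling and (R), we may assume that $\phi(x+r_i\,\cdot)/F_\phi(r_i)^{1/2}$ converges in $C^1_{\mathrm{loc}}(B(0,2))$ to a harmonic $h\not\equiv0$.
Every open neighbourhood of $S(h)\cap\overline{B(0,1)}$ then contains $S_i$ for large $i$.
Since there are such neighbourhoods of arbitrarily small content, we have a contradiction.
\end{proof}

From now on let $\ell=20+4R\omega_+$ and $\Gamma=[-\ell/4,\ell/4]^d$.
Then $z+\tau y\in\Gamma$ whenever $z\in[-5,5]^d$, $\tau\in J$ and $|y|\leq R$.

\begin{definition}
For $\phi\in C^1(\Gamma)$ and $z\in[-5,5]^d$ define the curve $a_{\phi,z}\in C^1(J;L^2(\sigma))$ by
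\[
 a_{\phi,z}(\tau)(y)=\tau^{(d-1)/2}\phi(z+\tau y).
\]
Let $\mathcal A_K$ be the set of all $a_{\phi,z}$ for which $\phi$ is a $K$-solution on a cube $\Lambda_{\ell'}$, $\ell\leq\ell'\leq2\ell$, with $\|\phi\|_{\Lambda_{\ell'}}=1$ and $\|\nabla\phi\|_{\Lambda_{\ell'}}\leq K$.
\end{definition}

These curves may pass through zero, but only with non-zero speed:

\begin{lemma}\label{lem:ucp}
The set $\mathcal A_K$ is relatively compact in $C^1(J;L^2(\sigma))$.
There is $c_0>0$ such that all $a\in\mathcal A_K$ satisfy
\begin{equation}\label{eq:ucp}
 \min_{\tau\in J}\bigl(\|a(\tau)\|+\|\dot a(\tau)\|\bigr)\geq2c_0
 \qquad\text{and}\qquad
 \int_J\|a(\tau)\|^2\drm\tau\geq c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Take a sequence in $\mathcal A_K$, with data $\phi_i,z_i,\ell_i$.
By (R) we may pass to a subsequence such that $z_i\to z$, $\ell_i\to\ell'$, and $\phi_i$ converges in $C^1_{\mathrm{loc}}(\Lambda_{\ell'})$ to a $K$-solution $\phi$.
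In particular $a_{\phi_i,z_i}\to a:=a_{\phi,z}$ in $C^1(J;L^2(\sigma))$, which proves relative compactness.
The functions $\phi_i(\ell_i\,\cdot/\ell')$ are bounded in $H^1(\Lambda_{\ell'})$ and converge pointwise to $\phi$.
Rellich's theorem gives $\|\phi\|_{\Lambda_{\ell'}}=1$, so $\phi\not\equiv0$.

By compactness, both bounds in \eqref{eq:ucp} follow once we show that no such limit has $a(\tau)=\dot a(\tau)=0$ at some $\tau\in J$.
If this happened, then with $f(y)=\phi(z+\tau y)$ the measure $\sigma$ would be carried by
\[
 Z=\{y\neq0: f(y)=0,\ y\cdot\nabla f(y)=0\}.
\]
It suffices to show that $p(Z)$ is a null set in $S^{d-1}$, since then $\sigma(Z)=0$, whereas $\sigma\neq0$.
For $d=1$ the set $Z$ is empty by Lemma~\ref{lem:singular}.
Let $d\geq2$.
Since $p$ is locally Lipschitz, $p(Z\cap S(f))$ is null by the same lemma.
The rest of $Z$ lies in the two $C^1$-hypersurfaces $\Sigma_g=\{y\neq0:g(y)=0,\ \nabla g(y)\neq0\}$, where $g\in\{\operatorname{Re}f,\operatorname{Im}f\}$.
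At $y\in Z\cap\Sigma_g$ the vector $y$ is tangent to $\Sigma_g$ and is annihilated by the differential of $p$.
So $y$ is a critical point of $p\colon\Sigma_g\to S^{d-1}$.
By Sard's theorem for $C^1$-maps between manifolds of equal dimension, $p(Z\cap\Sigma_g)$ is null.
\end{proof}

\section{Proof of Theorem~\ref{thm:Wegner}}\label{s:proof}

The following abstract theorem will control the parameters at which an eigenvalue is almost stationary.

\begin{theorem}\label{thm:abstract}
Let $\mathcal K$ be a Hilbert space and let $\mathcal A\subset C^1(J;\mathcal K)$ be relatively compact, with $\|a(\tau)\|+\|\dot a(\tau)\|\geq2c_0>0$ for all $a\in\mathcal A$ and $\tau\in J$.
Then there is $C_0>0$ with the following property.
Let $0<\delta\leq1$ and $Y\subset J^9$.
Suppose that curves $a_1^t,\dots,a_9^t\in\mathcal A$ are assigned to each $t\in Y$ such that
\begin{equation}\label{eq:flat}
 \max_k\|a_k^t(t_k)\|\leq\delta
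 \quad\text{and}\quad
 \Bigl|\sum_{k=1}^9\int_{s_k}^{t_k}\langle a_k^s(\tau),a_k^t(\tau)\rangle\drm\tau\Bigr|\leq\delta^3
 \quad\text{for all } s,t\in Y .
\end{equation}
Then $Y$ is a union of at most $C_0\delta^{-5}$ sets of diameter at most $\delta$.
\end{theorem}

\begin{proof}
Let $P(x)=\sum_{k=1}^9x_k^3$.
For $\eta\geq0$ let $\mathcal X_\eta$ be the family of compact subsets $X$ of the closed unit ball of $\RR^9$ such that $0\in X$ and $|P(x-y)|\leq\eta$ for all $x,y\in X$.

\emph{Step 1: Every $X\in\mathcal X_0$ has Hausdorff dimension at most $4$.}
For $x,y\in X$ we have $P(x)=P(y)=0$, and hence
\[
 0=P(x-y)=3\sum_k(x_ky_k^2-x_k^2y_k).
\]
So the vectors $(x_1,x_1^2,\dots,x_9,x_9^2)$, $x\in X$, span a subspace $F\subset\RR^{18}$ which is isotropic for the standard symplectic form.
In particular $\dim F\leq9$.
Let $F_k$ be the projection of $F$ to the first $2k$ coordinates and $X_k$ the projection of $X$ to the first $k$ coordinates, with $F_0=X_0=\{0\}$.

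There are at most four indices $k$ with $\dim F_k=\dim F_{k-1}+2$.
For these we use $X_k\subset X_{k-1}\times[-1,1]$, which gives $\dim X_k\leq\dim X_{k-1}+1$.
For any other $k$, the kernel of the projection $F_k\to F_{k-1}$ has dimension at most one.
A non-trivial linear combination of the last two coordinates vanishes on this kernel and therefore factors through $F_{k-1}$.
Thus there are $(\alpha,\beta)\neq(0,0)$ and a polynomial $g$ with
\[
 \alpha x_k+\beta x_k^2=g(x_1,\dots,x_{k-1})\quad\text{for all } x\in X .
\]
The real line is a countable union of sets on which $r\mapsto\alpha r+\beta r^2$ has a Lipschitz inverse.
So $X_k$ lies in countably many Lipschitz graphs over subsets of $X_{k-1}$, and $\dim X_k\leq\dim X_{k-1}$.
Altogether $\dim X\leq4$.

\emph{Step 2: A stable version.}
Call a finite family of open balls a good cover if the diameters $r_i$ satisfy $r_i\leq1/2$ and $\sum_ir_i^5\leq1$.
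Every $X\in\mathcal X_0$ is compact with $\mathcal H^5(X)=0$, so it has a good cover.
By Blaschke's selection theorem the families $\mathcal X_\eta$ are compact in the Hausdorff metric, and they decrease to $\mathcal X_0$ as $\eta\to0$.
To be contained in a given open set is an open condition in this metric.
Hence there are $\eta>0$ and a finite list of good covers such that each $X\in\mathcal X_\eta$ is covered by one of them.
Let $r_*>0$ be the smallest diameter occurring in the list.

We claim the following.
If $\delta'>0$, $r\geq r_*\delta'$, and $X\subset\RR^9$ has diameter at most $r$ and satisfies
\begin{equation}\label{eq:cubic}
 |P(x-y)|\leq\eta\max\{|x-y|,\delta'\}^3\quad\text{for all } x,y\in X,
\end{equation}
then $X$ is a union of at most $(r/(r_*\delta'))^5$ sets of diameter at most $\delta'$.
We prove this for $r\leq2^n\delta'$ by induction on $n$.
The case $r\leq\delta'$ is trivial.
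If $r>\delta'$ and $x_0\in X$, then the closure of $(X-x_0)/r$ belongs to $\mathcal X_\eta$.
A good cover from the list splits $X$ into subsets of diameter at most $r_ir$, where $r_*\delta'\leq r_ir\leq r/2$.
The induction hypothesis and $\sum_ir_i^5\leq1$ give the claim.

\emph{Step 3: Reduction to \eqref{eq:cubic}.}
For $\delta>c_0$ the theorem is trivial, so let $\delta\leq c_0$.
Put $c_1=\sup_{a\in\mathcal A}\max_J\|\dot a\|$ and fix $\epsilon\in(0,1)$ with $6(36c_1+37)\epsilon\leq c_0^2\eta$.
By relative compactness there is $\rho>0$ such that $\|\dot a(\tau)-\dot a(\tau')\|\leq\epsilon/2$ whenever $a\in\mathcal A$ and $|\tau-\tau'|\leq\rho$.
For the same reason we can split $Y$ into classes, whose number is bounded independently of $Y$ and $\delta$, such that
\[
 |s-t|\leq\rho
 \quad\text{and}\quad
 \max_k\max_J\|\dot a_k^s-\dot a_k^t\|\leq\epsilon/2
\]
for $s,t$ in the same class.
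Fix a class and a point $t^0$ in it, and let $e_k=\dot a_k^{t^0}(t_k^0)$.
The first condition in \eqref{eq:flat} gives $c_0\leq\|e_k\|\leq c_1$.

Let $s,t$ belong to this class and put $D=\max\{|t-s|,\delta/\epsilon\}$.
For $\tau$ between $s_k$ and $t_k$ we have $\|\dot a_k^t(\tau)-e_k\|\leq\epsilon$, and therefore
\[
 \|a_k^t(\tau)-(\tau-t_k)e_k\|\leq\delta+\epsilon|t-s|\leq2\epsilon D .
\]
The same holds with $s$ and $t$ interchanged. Consequently
\[
 \bigl|\langle a_k^s(\tau),a_k^t(\tau)\rangle-(\tau-s_k)(\tau-t_k)\|e_k\|^2\bigr|\leq4(c_1+1)\epsilon D^2 .
\]
Since $\int_{s_k}^{t_k}(\tau-s_k)(\tau-t_k)\drm\tau=-(t_k-s_k)^3/6$ and $\delta^3\leq\epsilon D^3$, the second condition in \eqref{eq:flat} yields
\[
 \Bigl|\sum_k\|e_k\|^2(t_k-s_k)^3\Bigr|\leq6(36c_1+37)\epsilon D^3\leq c_0^2\eta D^3 .
\]
The linear map given by $x_k=(\|e_k\|/c_0)^{2/3}t_k$ does not decrease distances and has norm at most $(c_1/c_0)^{2/3}$.
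So the image of the class has bounded diameter and satisfies \eqref{eq:cubic} with $\delta'=\delta/\epsilon$.
By Step 2, the class is a union of $O(\delta^{-5})$ sets of diameter at most $\delta/\epsilon$.
Each of them splits into $O(\epsilon^{-9})$ sets of diameter at most $\delta$.
\end{proof}

We return to the random operator.
Below, $K,C_1,C_2,\dots$ depend only on the parameters listed in Theorem~\ref{thm:Wegner}, and $I\subset(-\infty,E_0]$ is a fixed bounded interval.
Since $L\geq3\ell$, we can divide $\Lambda_L$ into $\lfloor L/\ell\rfloor^d$ congruent cubes of side length $\ell'\in[\ell,2\ell]$, which we call \emph{cells}.
For a cell $Q$ with center $z_Q$, let $Q^*$ be the union of the $3^d$ cells which equal or touch $Q$ when opposite faces of $\Lambda_L$ are identified.
For each cell we select nine distinct sites $j_1,\dots,j_9\in\ZZ^d\cap(z_Q+[-5,5]^d)$.
Their single-site potentials are supported in $z_Q+\Gamma\subset Q$.

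All operators below are of the form $(-i\nabla-A)^2+V$ on the given form domain, with
\begin{equation}\label{eq:V}
 V_0\leq V\leq V_0+\lambda_1\sum_{j\in\ZZ^d}u_{\omega_+}(\cdot-j).
\end{equation}
Let $\psi$ be an eigenfunction of such an operator with eigenvalue $E\leq E_0$. Note that $E\geq-\|V_0\|_\infty$.
Choose a smooth $L\ZZ^d$-periodic function $0\leq\zeta\leq1$ which is one on $Q$, is zero on $\Lambda_L\setminus Q^*$, and has gradient bounded in terms of $d$.
Testing the eigenvalue equation with $\zeta^2\psi$ gives
\[
 \|(-i\nabla-A)(\zeta\psi)\|_{\Lambda_L}^2=\int_{\Lambda_L}\bigl((E-V)\zeta^2+|\nabla\zeta|^2\bigr)|\psi|^2 .
\]
Since $A-A(z_Q)$ is bounded on $Q$ uniformly in $Q$, we obtain
\begin{equation}\label{eq:Caccioppoli}
 \bigl\|\nabla\bigl(\euler^{-iA(z_Q)\cdot x}\psi\bigr)\bigr\|_Q^2\leq C_1\|\psi\|_{Q^*}^2 .
\end{equation}
Put
\[
 W_Q=\chi_Q-\frac{1}{4\cdot3^d}\,\chi_{Q^*},
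\]
and say that $Q$ is \emph{dominating} for $\psi$ if $\langle\psi,W_Q\psi\rangle>0$.
In this case consider the function $\phi(x)=\euler^{-iA(z_Q)\cdot x}\psi(z_Q+x)/\|\psi\|_Q$ on $\Lambda_{\ell'}$.
With $\tilde A=A(z_Q+\cdot)-A(z_Q)$, it solves
\[
 \Delta\phi=2i\tilde A\cdot\nabla\phi+\bigl(i\operatorname{div}\tilde A+|\tilde A|^2+V(z_Q+\cdot)-E\bigr)\phi ,
\]
and $\|\nabla\phi\|_{\Lambda_{\ell'}}^2\leq4\cdot3^dC_1$ by \eqref{eq:Caccioppoli}.
Hence there is a constant $K$ such that
\[
 a_k^\psi:=a_{\phi,\,j_k-z_Q}\in\mathcal A_K,\qquad k=1,\dots,9 .
\]
Let $c_0$ and $C_0$ be the constants of Lemma~\ref{lem:ucp} and Theorem~\ref{thm:abstract} for this set $\mathcal A_K$.
If $Q$ is dominating for $\psi$ and $\tilde\psi$, which may belong to different operators, then \eqref{eq:sigma} shows that
\begin{equation}\label{eq:pair}
 \bigl\langle\tilde\psi,(u_\beta-u_\alpha)(\cdot-j_k)\psi\bigr\rangle
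 =\|\tilde\psi\|_Q\|\psi\|_Q\int_\alpha^\beta\langle a_k^{\tilde\psi}(\tau),a_k^\psi(\tau)\rangle\drm\tau,
 \qquad \alpha,\beta\in J .
\end{equation}

The next two lemmas are deterministic and concern a single cell $Q$.
Let
\[
 H(t)=H_*+\lambda\sum_{k=1}^9u_{t_k}(\cdot-j_k),\qquad t\in J^9,
\]
where $H_*$ is any fixed operator such that the potentials of all $H(t)$ obey \eqref{eq:V}.
Put $H_\pm=H(\omega_\pm,\dots,\omega_\pm)$ and
\[
 U=U_Q=\lambda\sum_{k=1}^9(u_{\omega_+}-u_{\omega_-})(\cdot-j_k)\geq0,
\]
so that $H_+=H_-+U$.
We denote by $E_n(\cdot)$ the $n$-th eigenvalue, counted with multiplicity.
The integral over $I$ of the spectral shift function of $H_+$ and $H_-$ is
\[
 \Xi_Q=\sum_n\bigl|I\cap[E_n(H_-),E_n(H_+)]\bigr| .
\]
We first treat the straight line from $H_-$ to $H_+$.

\begin{lemma}\label{lem:linear}
For every $m\in\NN$ we have
\begin{gather}
 \int_0^1\Tr\bigl(W_Q\chi_I(H_-+sU)\bigr)\drm s\leq\frac{\Xi_Q}{c_0\lambda},\label{eq:lin1}\\
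 \Xi_Q\leq m^d|I|+\frac{C_2\lambda}{m^2}\int_0^1\Tr\bigl(\chi_{Q^*}\chi_I(H_-+sU)\bigr)\drm s .\label{eq:lin2}
\end{gather}
\end{lemma}

\begin{proof}
The functions $s\mapsto E_n(H_-+sU)$ are Lipschitz and non-decreasing.
By analytic perturbation theory, for almost every $s$ their derivatives are $\langle\psi_n,U\psi_n\rangle$ for a suitable orthonormal eigenbasis $(\psi_n)$.
A change of variables gives the Birman--Solomyak formula
\begin{equation}\label{eq:BS}
 \Xi_Q=\int_0^1\Tr\bigl(U\chi_I(H_-+sU)\bigr)\drm s .
\end{equation}
Let $\psi$ be an eigenfunction of $H_-+sU$ with eigenvalue in $I$.
If $Q$ is dominating for $\psi$, then \eqref{eq:pair} and \eqref{eq:ucp} give $\langle\psi,U\psi\rangle\geq c_0\lambda\|\psi\|_Q^2$.
So in every case $\langle\psi,U\psi\rangle\geq c_0\lambda\langle\psi,W_Q\psi\rangle$, and \eqref{eq:lin1} follows from \eqref{eq:BS}.

Divide $Q$ into $m^d$ congruent cubes $q$, and let $F$ be the span of the functions $\euler^{iA(z_Q)\cdot x}\chi_q$.
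Let $\Pi$ be the orthogonal projection onto $U^{1/2}F$.
It has rank at most $m^d$ and does not depend on $s$.
We have $U\leq9\lambda\|u\|_\infty\chi_Q$.
Hence the Poincar\'e inequality on each $q$ and \eqref{eq:Caccioppoli} give
\[
 \|(1-\Pi)U^{1/2}\psi\|_Q^2\leq9\lambda\|u\|_\infty\min_{f\in F}\|\psi-f\|_Q^2\leq\frac{C_2\lambda}{m^2}\|\psi\|_{Q^*}^2 .
\]
Summing over an orthonormal eigenbasis of the range of $\chi_I=\chi_I(H_-+sU)$, we get
\[
 \Tr(U\chi_I)\leq\Tr\bigl(\Pi U^{1/2}\chi_IU^{1/2}\Pi\bigr)+\frac{C_2\lambda}{m^2}\Tr(\chi_{Q^*}\chi_I).
\]
The spectral averaging theorem \cite[Section 4]{CH94} states that for self-adjoint $H_-$, bounded $U\geq0$ and every vector $f$,
\[
 \int_0^1\bigl\langle f,U^{1/2}\chi_I(H_-+sU)U^{1/2}f\bigr\rangle\drm s\leq|I|\,\|f\|^2 .
\]
We apply it to an orthonormal basis of the range of $\Pi$. Together with \eqref{eq:BS} this proves \eqref{eq:lin2}.
\end{proof}

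The analogue of \eqref{eq:lin1} holds for the breather family, with the same quantity $\Xi_Q$.

\begin{lemma}\label{lem:breather}
We have
\[
 \int_{J^9}\Tr\bigl(W_Q\chi_I(H(t))\bigr)\prod_{k=1}^9\nu(t_k)\drm t\leq\frac{C_3}{\lambda}\,\Xi_Q .
\]
\end{lemma}

\begin{proof}
Write $E_n(t)=E_n(H(t))$. This function is non-decreasing in each variable.

\emph{Step 1: Differentiating the eigenvalues.}
Fix $n$. By (R), normalized eigenfunctions belonging to $E_1(t),\dots,E_n(t)$ are bounded on $z_Q+\Gamma$, uniformly in $t$.
Moreover, $\|u_\beta-u_\alpha\|_{L^1}=|\beta^d-\alpha^d|\int u$.
Using the span of these eigenfunctions as a trial space in the min-max principle, we see that $E_n$ is Lipschitz continuous.
By Rellich's theorem and (R) we also have:
\begin{itemize}
\item[($*$)] If $t^i\to t$, then any sequence of normalized eigenfunctions for $E_n(t^i)$ has a subsequence which converges, in $L^2(\Lambda_L)$ and uniformly on $z_Q+\Gamma$, to a normalized eigenfunction for $E_n(t)$.
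\end{itemize}
Call an interior point $t$ of $J^9$ regular if all eigenvalues are differentiable at $t$, and eigenvalues which coincide at $t$ have the same gradient there.
Almost every $t$ is regular, by Rademacher's theorem and because the gradient of a Lipschitz function vanishes almost everywhere on its zero set.
We claim that for regular $t$, every normalized eigenfunction $\psi$ for $E_n(t)$ satisfies
\begin{equation}\label{eq:FH}
 \partial_kE_n(t)=\lambda t_k^{d-1}\int|\psi(j_k+t_ky)|^2\,\sigma(\mathrm dy).
\end{equation}
Let $t^h$ arise from $t$ by adding $h>0$ to $t_k$.
For the indices $l$ with $E_l(t)=E_n(t)$, take orthonormal eigenfunctions $\psi_l^h$ for $E_l(t^h)$.
By ($*$), along a sequence $h\to0$ they converge to an orthonormal basis $(\psi_l)$ of the eigenspace of $E_n(t)$.
The two eigenvalue equations and \eqref{eq:sigma} give
\[
 \bigl(E_l(t^h)-E_l(t)\bigr)\langle\psi,\psi_l^h\rangle
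 =\lambda\int_{t_k}^{t_k+h}\tau^{d-1}\int(\overline\psi\psi_l^h)(j_k+\tau y)\,\sigma(\mathrm dy)\drm\tau .
\]
We divide by $h$, pass to the limit, multiply by $\langle\psi_l,\psi\rangle$ and sum over $l$.
Since $\partial_kE_l(t)=\partial_kE_n(t)$, this proves \eqref{eq:FH}.

\emph{Step 2: Applying Theorem~\ref{thm:abstract}.}
Let $w(t)$ be the maximum of $\langle\psi,W_Q\psi\rangle$ over all normalized eigenfunctions for $E_n(t)$.
By ($*$), $w$ is upper semicontinuous, hence measurable.
Let $T$ be the set of regular $t$ with $w(t)>0$ and $E_n(t)\in I$.
We will prove that
\begin{equation}\label{eq:goal}
 \int_Tw(t)\drm t\leq\frac{C_4}{\lambda}|I_n|,
 \qquad\text{where } I_n=I\cap[E_n(H_-),E_n(H_+)] .
\end{equation}
For almost every $t$, the contribution of the $n$-th eigenfunction to the trace in the lemma is at most $\chi_T(t)w(t)$.
So summing \eqref{eq:goal} over $n$ proves the lemma with $C_3=C_4\|\nu\|_\infty^9$.

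On $T$ define the measurable function
\[
 \vartheta(t)=\max_k\Bigl(\frac{\partial_kE_n(t)}{\lambda w(t)}\Bigr)^{1/2}.
\]
For each $t\in T$ choose a maximizer $\psi_t$; the choice need not be measurable.
Then $Q$ is dominating for $\psi_t$, and $\|\psi_t\|_Q^2\geq w(t)$.
Let $a_k^t=a_k^{\psi_t}\in\mathcal A_K$.
Formula \eqref{eq:FH} reads $\partial_kE_n(t)=\lambda\|\psi_t\|_Q^2\|a_k^t(t_k)\|^2$, so that
\[
 \max_k\|a_k^t(t_k)\|\leq\vartheta(t).
\]
For $s,t\in T$ we have $\langle\psi_s,(H(t)-H(s))\psi_t\rangle=(E_n(t)-E_n(s))\langle\psi_s,\psi_t\rangle$.
By \eqref{eq:pair} this implies
\[
 \Bigl|\sum_k\int_{s_k}^{t_k}\langle a_k^s(\tau),a_k^t(\tau)\rangle\drm\tau\Bigr|
 \leq\frac{|E_n(t)-E_n(s)|}{\lambda\sqrt{w(s)w(t)}} .
\]
Let $0<\delta\leq1$. By Theorem~\ref{thm:abstract}, a set $Y\subset T$ is a union of at most $C_0\delta^{-5}$ sets of diameter at most $\delta$, provided that
\begin{equation}\label{eq:Y}
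 \vartheta(t)\leq\delta
 \quad\text{and}\quad
 |E_n(t)-E_n(s)|\leq\lambda\delta^3\sqrt{w(s)w(t)}
 \quad\text{for all } s,t\in Y .
\end{equation}

\emph{Step 3: The set $\{\vartheta=0\}$ is null.}
Fix $\gamma>0$ and cover $I$ by $O(\delta^{-3})$ intervals of length $\lambda\gamma\delta^3$.
According to the value of $E_n$, the set $\{t\in T:\vartheta(t)=0,\ w(t)\geq\gamma\}$ splits into $O(\delta^{-3})$ sets satisfying \eqref{eq:Y}.
Its Lebesgue measure is therefore $O(\delta^{-3}\delta^{-5}\delta^9)=O(\delta)$.
Let first $\delta\to0$ and then $\gamma\to0$.

\emph{Step 4: Dyadic decomposition.}
Let $T_0=\{\vartheta>1\}$ and $T_i=\{2^{-i}<\vartheta\leq2^{1-i}\}$ for $i\geq1$.
Let $T_{i,k}$ be the part of $T_i$ where the maximum defining $\vartheta$ is attained at $k$.
On $T_{i,k}$ we have $0<w\leq4^i\lambda^{-1}\partial_kE_n$.
Consider the Lipschitz map
\[
 \Phi_k\colon J^9\to\RR^8\times\RR,\qquad\Phi_k(t)=\bigl((t_l)_{l\neq k},E_n(t)\bigr).
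\]
Its Jacobian determinant has absolute value $\partial_kE_n$.
It is injective on $T_{i,k}$, because $E_n$ is non-decreasing in $t_k$ everywhere and $\partial_kE_n>0$ on $T_{i,k}$.
By the area formula \cite[3.2.3]{Federer}, $\Phi_k(T_{i,k})$ is measurable and
\[
 \int_{T_{i,k}}w\drm t\leq\frac{4^i}{\lambda}\int_{T_{i,k}}\partial_kE_n\drm t=\frac{4^i}{\lambda}\,|\Phi_k(T_{i,k})| .
\]
The section of $\Phi_k(T_{i,k})$ at height $E$ is empty unless $E\in I_n$.
It is the projection to $\RR^8$ of $Y=T_{i,k}\cap\{E_n=E\}$.
For $i\geq1$ this set $Y$ satisfies \eqref{eq:Y} with $\delta=2^{1-i}$, so the section has measure at most $C_0\delta^{-5}\delta^8=8C_0\,8^{-i}$.
For $i=0$ its measure is at most $|J|^8$.
By Step 3 and Fubini's theorem,
\[
 \int_Tw\drm t\leq\frac{9}{\lambda}\Bigl(|J|^8+8C_0\sum_{i\geq1}2^{-i}\Bigr)|I_n| ,
\]
which is \eqref{eq:goal}.
\end{proof}

It remains to combine the two lemmas.

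\begin{proof}[Proof of Theorem~\ref{thm:Wegner}]
Attach to each cell $Q$ a random variable $s_Q$, uniformly distributed on $[0,1]$, such that all $s_Q$ and $\omega_j$ are independent.
For a set $\mathcal S$ of cells, let $H^{\mathcal S}$ be the random operator obtained from $H_L^\omega$ by the replacement
\[
 \lambda\sum_{k=1}^9u_{\omega_{j_k}}(\cdot-j_k)
 \quad\longrightarrow\quad
 \lambda\sum_{k=1}^9u_{\omega_-}(\cdot-j_k)+s_QU_Q
\]
at the selected sites of each $Q\in\mathcal S$.
Its potential obeys \eqref{eq:V}, and $H^\emptyset=H_L^\omega$.
Define
\[
 M=\max_{\mathcal S}\max_Q\,\EE\bigl[\Tr\bigl(\chi_Q\chi_I(H^{\mathcal S})\bigr)\bigr],
\]
where $Q$ ranges over all cells.
For fixed $L$ the number of eigenvalues below $E_0$ is bounded uniformly under \eqref{eq:V}, so $M$ is finite.

Fix $\mathcal S$ and $Q$, and condition on all random variables except $s_Q$ and the nine variables selected in $Q$.
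This determines an operator $H_*$, and hence $\Xi_Q$.
We apply \eqref{eq:lin1} if $Q\in\mathcal S$, and Lemma~\ref{lem:breather} if $Q\notin\mathcal S$.
With $C_5=\max\{1/c_0,C_3\}$, both cases give
\[
 \EE\bigl[\Tr\bigl(W_Q\chi_I(H^{\mathcal S})\bigr)\bigr]\leq\frac{C_5}{\lambda}\,\EE[\Xi_Q].
\]
Since $Q^*$ consists of $3^d$ cells, it follows that
\begin{equation}\label{eq:first}
 \EE\bigl[\Tr\bigl(\chi_Q\chi_I(H^{\mathcal S})\bigr)\bigr]\leq\frac M4+\frac{C_5}{\lambda}\,\EE[\Xi_Q].
\end{equation}
In both cases $H_-+s_QU_Q=H^{\mathcal S\cup\{Q\}}$, and this is again one of the operators in the definition of $M$.
Taking the expectation of \eqref{eq:lin2} thus gives
\begin{equation}\label{eq:second}
 \EE[\Xi_Q]\leq m^d|I|+\frac{3^dC_2\lambda}{m^2}\,M .
\end{equation}
Choose $m\in\NN$ with $m^2\geq4\cdot3^dC_2C_5$.
We insert \eqref{eq:second} into \eqref{eq:first} and maximize over $\mathcal S$ and $Q$.
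The result is $M\leq M/2+C_5m^d|I|/\lambda$, that is,
\[
 M\leq\frac{2C_5m^d}{\lambda}\,|I| .
\]
Now take $\mathcal S=\emptyset$.
There are at most $L^d$ cells, which gives \eqref{eq:Wegner}.
A unit cube meets at most $2^d$ cells, which gives \eqref{eq:local}.
\end{proof}

\begin{remark}
We close with three limitations.
First, $c_0$ and $C_0$ come from compactness arguments, so we do not know how $C$ grows with $E_0$, $\lambda_1$ or the magnetic field.
Second, we assume $\omega_->0$, as does \cite{TV16}.
As $\tau\to0$ the support of $\partial_\tau u_\tau$ shrinks to a point, where for $d\geq2$ a solution may vanish to high order, and Lemma~\ref{lem:ucp} fails.
Distributions with $\omega_-=0$, for which \cite{NTTV18} gives H\"older continuity when $A=0$, are therefore not covered.
Third, monotonicity is used throughout, and the proof does not apply to single-site potentials violating (ii).
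\end{remark}

\begin{thebibliography}{99}

\bibitem{BS75} M.~Sh.~Birman and M.~Z.~Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. 3 (1975), 408--419.

\bibitem{CF85} L.~A.~Caffarelli and A.~Friedman, \emph{Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations 60 (1985), 420--433.

\bibitem{CH94} J.-M.~Combes and P.~D.~Hislop, \emph{Localization for some continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. 124 (1994), 149--180.

\bibitem{CHK07} J.-M.~Combes, P.~D.~Hislop and F.~Klopp, \emph{An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators}, Duke Math. J. 140 (2007), 469--498.

\bibitem{CHK07b} J.-M.~Combes, P.~D.~Hislop and F.~Klopp, \emph{Some new estimates on the spectral shift function associated with random Schr\"odinger operators}, in: Probability and Mathematical Physics, CRM Proc. Lecture Notes 42, Amer. Math. Soc., 2007, 85--95.

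\bibitem{CHM96} J.-M.~Combes, P.~D.~Hislop and E.~Mourre, \emph{Spectral averaging, perturbation of singular spectra, and localization}, Trans. Amer. Math. Soc. 348 (1996), 4883--4894.

\bibitem{CHN01} J.-M.~Combes, P.~D.~Hislop and S.~Nakamura, \emph{The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators}, Comm. Math. Phys. 218 (2001), 113--130.

\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HS89} R.~Hardt and L.~Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. 30 (1989), 505--522.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HKNSV06} D.~Hundertmark, R.~Killip, S.~Nakamura, P.~Stollmann and I.~Veseli\'c, \emph{Bounds on the spectral shift function and the density of states}, Comm. Math. Phys. 262 (2006), 489--503.

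\bibitem{HLMW01} T.~Hupfer, H.~Leschke, P.~M\"uller and S.~Warzel, \emph{Existence and uniqueness of the integrated density of states for Schr\"odinger operators with magnetic fields and unbounded random potentials}, Rev. Math. Phys. 13 (2001), 1547--1581.

\bibitem{Klein13} A.~Klein, \emph{Unique continuation principle for spectral projections of Schr\"odinger operators and optimal Wegner estimates for non-ergodic random Schr\"odinger operators}, Comm. Math. Phys. 323 (2013), 1229--1246.

\bibitem{NTTV15} I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn and I.~Veseli\'c, \emph{Scale-free uncertainty principles and Wegner estimates for random breather potentials}, C. R. Math. 353 (2015), 919--923.

\bibitem{NTTV18} I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn and I.~Veseli\'c, \emph{Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and Wegner estimates for random Schr\"odinger operators}, Anal. PDE 11 (2018), 1049--1081; arXiv:1609.01953.

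\bibitem{OT26} S.~\"Ozcan and M.~T\"aufer, \emph{Optimal spectral inequality for the higher-dimensional Landau operator}, arXiv:2601.02093.

\bibitem{PT23} P.~Pfeiffer and M.~T\"aufer, \emph{Magnetic Bernstein inequalities and spectral inequality on thick sets for the Landau operator}, arXiv:2309.14902.

\bibitem{RW02} G.~D.~Raikov and S.~Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. 14 (2002), 1051--1072.

\bibitem{RMV13} C.~Rojas-Molina and I.~Veseli\'c, \emph{Scale-free unique continuation estimates and applications to random Schr\"odinger operators}, Comm. Math. Phys. 320 (2013), 245--274.

\bibitem{TT18} M.~T\"aufer and M.~Tautenhahn, \emph{Wegner estimate and disorder dependence for alloy-type Hamiltonians with bounded magnetic potential}, arXiv:1710.00899.

\bibitem{TV16} M.~T\"aufer and I.~Veseli\'c, \emph{Wegner estimate for Landau-breather Hamiltonians}, J. Math. Phys. 57 (2016), 072102; arXiv:1607.00187.

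\bibitem{Veselic08} I.~Veseli\'c, \emph{Existence and Regularity Properties of the Integrated Density of States of Random Schr\"odinger Operators}, Lecture Notes in Math. 1917, Springer, 2008.

\end{thebibliography}
\end{document}
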